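\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,fullpage,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}

\title{A short proof that nearly surface-embedded graphs\\
are covered by a fixed number of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Borradaile and Chambers [Disc.\ Comp.\ Geom.\ '14], extending a
  theorem of Chepoi, Estellon and Vax\`es, proved that a bounded number
  of balls of radius $R$ suffice to cover a graph of fixed genus and
  diameter at most $2R$. We give a proof of about a page whose only
  outside ingredients are Euler's formula and the minimax theorem. In
  particular, it does without VC-dimension and the $\varepsilon$-net
  theorem, on which the earlier proofs rest. A single inequality about
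  random vertices is used twice: once to find a fractional cover, and
  once, with the vertices drawn in the opposite order, to round it. The
  proof also handles apices and excluded minors.
\end{abstract}

\section{Introduction}

Chepoi, Estellon and Vax\`es~\cite{CEV07} proved that planar graphs have
the {\em ball-cover property}: if the diameter is at most $2R$, then the
vertices can be covered by a number of balls of radius $R$ that depends
neither on the graph nor on $R$. This had been conjectured by Gavoille,
Peleg, Raspaud and Sopena~\cite{GPRS01}. Borradaile and Chambers carried
the result over to all surfaces, orientable or not:

\begin{theorem}[Borradaile and Chambers~\cite{BC14}]\label{thm:main}
  For every $g$ there is a number $\rho_g$ such that, for every $R$, at
  most $\rho_g$ balls of radius $R$ are needed to cover a graph whose
  genus is at most $g$ and whose diameter is at most $2R$.
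\end{theorem}

They also allowed a fixed number of apices, and the property is now
known for all graphs excluding a fixed minor~\cite{BT15,BCE21}. Our aim
is a simpler proof. We first outline the existing ones, to show which
steps we keep and which we remove.

\subsection{A sketch of the earlier proofs}

Graphs, and their minors, are finite and simple, and $R$ is a
non-negative integer. We write $d(u,v)$ for the distance in a graph
$G=(V,E)$. A {\em ball} is a set $B(v)=\{u : d(u,v)\le R\}$. Since
$u\in B(v)$ exactly when $v\in B(u)$, we have:

\begin{observation}\label{obs:dual}
  Let $X,Z\subseteq V$. The balls centered in $Z$ cover $X$ if and only
  if $Z$ meets $B(x)$ for every $x\in X$.
\end{observation}

If the diameter is at most $2R$, then the balls pairwise intersect. So
the task is to hit a family of pairwise intersecting balls with few
vertices.

\subsubsection*{Proofs by way of general hitting theorems}

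Both~\cite{CEV07} and~\cite{BC14} apply Matou\v{s}ek's $(p,q)$-theorem
for set systems of bounded VC-dimension~\cite{Mat04}, and verify its
hypothesis by finding many pairwise crossing shortest paths. On a
surface, this takes a planarization lemma and a density bound for
quasi-planar graphs. Bousquet and Thomass\'e~\cite{BT15} removed the
topology. They showed that $t$ vertices, every pair of which is cut out
by a ball, yield a $K_t$ minor, and then applied a theorem of Ding,
Seymour and Winkler~\cite{DSW94}. Both hitting theorems depend in turn
on linear programming duality and on the $\varepsilon$-net theorem of
Haussler and Welzl~\cite{HW87}.

\subsubsection*{Proofs by way of fractional covers}

The most direct proof we know of is that of Bousquet, Cames van
Batenburg, Esperet, Joret, Lochet, Muller and Pirot~\cite{BCE21}, who
treat arbitrary families of balls. It has the shape of Alon and
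Kleitman's proof of the $(p,q)$-theorem~\cite{AK92}:
\begin{enumerate}
\item Random sampling and the sparsity of minors show that, however the
  balls are weighted, some vertex lies in a constant fraction of them.
\item By duality, the vertices can be weighted so that every ball holds
  a constant fraction of the weight.
\item A second construction of a minor bounds the VC-dimension of the
  balls.
\item The $\varepsilon$-net theorem, whose usual proof combines the
  Sauer--Shelah lemma with double sampling, turns the weights into a
  small hitting set.
\end{enumerate}
Keller and Smorodinsky~\cite{KS25} follow the same plan for abstract set
systems with sparse Delaunay graphs.

\subsection{Surface-embedded graphs}

We need only one fact about surfaces.

\begin{observation}\label{obs:euler}
  If $G$ has orientable or non-orientable genus at most $g$, then every
  minor of $G$ has average degree at most
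  $D_g=6+\lceil\sqrt{12g}\,\rceil$.
\end{observation}

Indeed, consider a minor with $k$ vertices and average degree $a>6$. It
embeds on the same surface as $G$, so by Euler's formula it has at most
$3k-6+6g$ edges. As $a<k$, this gives $(a-6)^2\le k(a-6)\le 12g$.

\subsection{Our contribution}

We show that steps 3 and 4 are unnecessary, because the inequality
behind step 1 already does the rounding. That inequality bounds the
probability that some ball contains two random vertices and avoids $n$
others (Section~\ref{sec:sample}). For step 1, we draw the two vertices
first and pick a ball containing them. To round, we draw the $n$ others
first and pick a ball avoiding them. This gives
(Section~\ref{sec:cover}):

\begin{theorem}\label{thm:general}
  Let $D$ be a positive integer and let $G$ be a graph all of whose
  minors have average degree at most $D$. Any set $X$ of vertices with
  pairwise distances at most $2R$ can be covered by at most $16D^3$
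  balls of radius $R$.
\end{theorem}

Taking $X=V$ and using Observation~\ref{obs:euler} proves
Theorem~\ref{thm:main} with $\rho_g=16D_g^3$. Apices and excluded minors
follow in Section~\ref{sec:apex}. Section~\ref{sec:fewer}, which is not
needed for any of this, lowers the bound to $16D^2$.

The step that we believe to be new is the rounding,
Claim~\ref{claim:round}, along with its iterated form in
Lemma~\ref{lem:halve}. The other steps are short versions of known
arguments, which we credit as they appear.

\section{Balls that contain only two sampled vertices}\label{sec:sample}

In this section $G$ is connected and all its minors have average degree
at most $D$, where $D\ge1$.

Let $x_1,\dots,x_k$ be vertices of $G$, not necessarily distinct. Their
{\em Delaunay graph} has vertex set $\{1,\dots,k\}$, with distinct $i$
and $j$ adjacent if some ball contains $x_i$ and $x_j$ but no $x_\ell$
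with $\ell\notin\{i,j\}$. For distinct vertices this graph is known to
be a minor of $G$; see~\cite{CEV07,BT15} for the case of a clique
and~\cite{BCE21} in general. The proof by Voronoi cells below is the one
used by Browne and Chang~\cite{BrCh26} and by Zhou, Cao and
Zhang~\cite{ZCZ26}. Repeated vertices are treated as in~\cite{BCE21}.

\begin{lemma}\label{lem:delaunay}
  The Delaunay graph $H$ of $x_1,\dots,x_k$ has average degree at most
  $D$.
\end{lemma}

\begin{proof}
  Partition $V$ into cells $V_1,\dots,V_k$ by putting $v$ in $V_i$ if
  $i$ is the least index minimizing $d(v,x_i)$. If a shortest path from
  a vertex $v$ to $x_i$ visits a vertex $u\in V_\ell$, then
  \begin{equation}\label{eq:tri}
    d(v,x_\ell)\le d(v,u)+d(u,x_\ell)\le d(v,u)+d(u,x_i)=d(v,x_i).
  \end{equation}

  Suppose first that $v\in V_i$. Then equality holds throughout
  (\ref{eq:tri}), so $x_i$ and $x_\ell$ are equally far from $v$ and
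  equally far from $u$. The rule for ties gives $i\le\ell$ and
  $\ell\le i$. Hence the path stays in $V_i$, and so every non-empty
  cell induces a connected subgraph.

  Suppose next that $B(v)$ witnesses an edge $ij$ of $H$. Then
  (\ref{eq:tri}) gives $x_\ell\in B(v)$, so $\ell\in\{i,j\}$. The same
  holds along a shortest path from $v$ to $x_j$. Hence some walk from
  $x_i$ to $x_j$ stays in $V_i\cup V_j$.

  Let $I$ be the set of indices $i$ for which $x_i$ occurs only once in
  the sequence. For these, $x_i\in V_i$. So for each edge $ij$ of $H[I]$
  the walk above uses an edge between $V_i$ and $V_j$, and contracting
  the cells shows that $H[I]$ is a minor of $G$. If $i\notin I$, say
  $x_i=x_j$ with $j\ne i$, then every ball containing $x_i$ contains
  $x_j$. The only possible neighbor of $i$ is then $j$, which is also
  outside $I$. The degrees in $H$ therefore sum to at most
  $D|I|+(k-|I|)\le Dk$.
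\end{proof}

\begin{lemma}\label{lem:sample}
  Let $x,y,z_1,\dots,z_n$ be drawn independently from one probability
  distribution on $V$. Then
  \[
    p_n:=\Pr[\text{some ball contains $x$ and $y$ and none of }
    z_1,\dots,z_n]\ \le\ \frac{D}{n+1}.
  \]
\end{lemma}

\begin{proof}
  By symmetry, every pair of indices is an edge of the Delaunay graph of
  these $n+2$ vertices with probability $p_n$. Its expected average
  degree is thus $(n+1)p_n$, which is at most $D$ by
  Lemma~\ref{lem:delaunay}.
\end{proof}

\section{The ball-cover property}\label{sec:cover}

We now prove Theorem~\ref{thm:general}. We may assume that $X$ is
non-empty and, passing to the component containing $X$, that $G$ is
connected. Let $\varepsilon=1/(4D)$.

The first claim is step 1, a sampling argument in the style of Clarkson
and Shor~\cite{CS89}; compare~\cite{BCE21}.

\begin{claim}\label{claim:heavy}
  For every probability distribution $\lambda$ on $X$ there is a vertex
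  $v\in V$ with $\lambda(B(v))\ge\varepsilon$.
\end{claim}

\begin{proof}
  Suppose not. Let $n=2D$ and sample from $\lambda$, drawing $x$ and $y$
  first. Since $d(x,y)\le 2R$, we can pick a ball containing both. Now
  draw $z_1,\dots,z_n$. The probability that at least one of them lands
  in this ball is less than $n\varepsilon=1/2$. So $p_n>1/2>D/(n+1)$,
  contradicting Lemma~\ref{lem:sample}.
\end{proof}

Von Neumann's minimax theorem~\cite{vN28} states that, for a real matrix
$M$,
\[
  \min_\lambda\max_v\sum_x\lambda(x)M_{xv}
  =\max_\mu\min_x\sum_v\mu(v)M_{xv},
\]
where $\lambda$ and $\mu$ range over the probability distributions on
the rows and on the columns, respectively. Take rows $X$ and columns
$V$, with $M_{xv}=1$ if $d(x,v)\le R$ and $M_{xv}=0$ otherwise. By
Claim~\ref{claim:heavy} the left side is at least $\varepsilon$. Hence
there is a distribution $\mu$ on $V$ such that
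\begin{equation}\label{eq:mu}
  \mu(B(w))\ge\varepsilon\quad\text{for every }w\in X.
\end{equation}

\begin{claim}\label{claim:round}
  Some set of at most $n=D/\varepsilon^2=16D^3$ vertices meets $B(w)$
  for every $w\in X$.
\end{claim}

\begin{proof}
  Suppose not. Sample from $\mu$, this time drawing $z_1,\dots,z_n$
  first. Whatever they are, we can pick a ball $B(w)$ with $w\in X$ that
  contains none of them. Now draw $x$ and $y$. By (\ref{eq:mu}), both
  land in this ball with probability at least $\varepsilon^2$. So
  $p_n\ge\varepsilon^2=D/n>D/(n+1)$, contradicting
  Lemma~\ref{lem:sample}.
\end{proof}

By Observation~\ref{obs:dual}, the balls centered at these vertices
cover $X$. This proves Theorem~\ref{thm:general}, and with it
Theorem~\ref{thm:main}.

\section{Handling apices and excluded minors}\label{sec:apex}

As in~\cite{BC14}, each apex costs one more ball.

\begin{corollary}
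  Let $G$ have diameter at most $2R$ and let $A$ be a set of vertices
  such that $G-A$ has genus at most $g$. Then $G$ can be covered by at
  most $16D_g^3+|A|$ balls of radius $R$.
\end{corollary}

\begin{proof}
  Take the balls centered in $A$ and let $X$ be the set of vertices they
  leave uncovered. For $x,y\in X$, every vertex of a shortest $x$-to-$y$
  path is within distance $R$ of $x$ or of $y$, and so is not in $A$.
  Thus the vertices of $X$ have pairwise distances at most $2R$ in
  $G-A$. By Theorem~\ref{thm:general}, at most $16D_g^3$ balls of $G-A$
  cover $X$, and so do the balls of $G$ with the same centers.
\end{proof}

Kostochka~\cite{Kos84} and Thomason~\cite{Tho84} proved that graphs with
no $K_t$ minor have average degree $O(t\sqrt{\log t})$. So
Theorem~\ref{thm:general} also gives the ball-cover property for graphs
excluding any fixed minor, which was left open in~\cite{BC14} and
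established in~\cite{BT15}.

\section{Using fewer balls}\label{sec:fewer}

Rounding in stages improves the bound. At each stage we sample only from
the union of the balls not yet hit. This device comes from active
learning; see Kupavskii and Zhivotovskiy~\cite{KZ17} for its use with
$\varepsilon$-nets. Again $G$ is connected and its minors have average
degree at most the positive integer $D$.

\begin{lemma}\label{lem:halve}
  Let $\varepsilon>0$, let $\mu$ be a probability distribution on $V$,
  and let $\cal F$ be a family of balls, each of measure at least
  $\varepsilon$. Then some set of at most $4D/\varepsilon$ vertices
  meets every ball of $\cal F$.
\end{lemma}

\begin{proof}
  We use induction on $\lfloor1/\varepsilon\rfloor$. If $\varepsilon>1$,
  then $\cal F$ is empty. Otherwise let
  $n=\lfloor 2D/\varepsilon\rfloor$ and draw $z_1,\dots,z_n$ from $\mu$.
  Let ${\cal F}'$ consist of the balls of $\cal F$ that contain none of
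  them, and let $U$ be the union of ${\cal F}'$. Now draw $x$. If
  $x\in U$, pick a ball of ${\cal F}'$ containing $x$; then $y$ lands in
  this ball with probability at least $\varepsilon$. By
  Lemma~\ref{lem:sample},
  \[
    \varepsilon\cdot\mathbb{E}[\mu(U)]\le p_n\le\frac{D}{n+1}
    <\frac{\varepsilon}{2}.
  \]
  So we can fix $z_1,\dots,z_n$ with $\mu(U)<1/2$. If ${\cal F}'$ is
  empty we are done. If not, condition $\mu$ on $U$. Every ball of
  ${\cal F}'$ now has measure at least $2\varepsilon$, so by induction
  at most $2D/\varepsilon$ further vertices meet them all.
\end{proof}

Using this lemma in place of Claim~\ref{claim:round} replaces $16D^3$ by
$16D^2$. The same argument works without the assumption on distances:

\begin{theorem}\label{thm:packing}
  Let $X\subseteq V$ be non-empty and let $\nu$ be the largest number of
  pairwise disjoint balls centered in $X$. Then $X$ can be covered by at
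  most $16D^2\nu$ balls of radius $R$.
\end{theorem}

\begin{proof}
  By the Motzkin--Straus theorem~\cite{MS65}, in a graph with
  independence number $\nu$, two independent and identically distributed
  random vertices are equal or adjacent with probability at least
  $1/\nu$. Hence, for $x$ and $y$ drawn from any distribution $\lambda$
  on $X$, the balls $B(x)$ and $B(y)$ intersect with probability at
  least $1/\nu$, and then some ball contains $x$ and $y$. Let $n=2D\nu$
  and $\varepsilon=1/(4D\nu)$. If every ball had $\lambda$-measure less
  than $\varepsilon$, then as in Claim~\ref{claim:heavy} we would get
  $p_n>1/(2\nu)>D/(n+1)$, which is impossible. The minimax theorem now
  gives (\ref{eq:mu}) for this $\varepsilon$, and
  Lemma~\ref{lem:halve} and Observation~\ref{obs:dual} finish the proof.
\end{proof}

\section{Discussion}

The simpler method also gives better constants.
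Theorem~\ref{thm:packing} with $\nu=1$ gives $\rho_g=O(g)$, and $576$
balls for planar graphs. The planar bounds in~\cite{BT15}
and~\cite{BCE21} are $35200$ and $\lfloor48e\ln(66e)\rfloor=677$. For
graphs with no $K_t$ minor, a bound linear in $\nu$ was first proved
in~\cite{BCE21}, for balls of arbitrary radii and with a constant
exponential in $t$. For balls of equal radius,
Theorem~\ref{thm:packing} gives the constant $O(t^2\log t)$.

The rounding is short because sparsity of Delaunay graphs is a stronger
property than bounded VC-dimension. For the same reason, our argument
does not recover the results of~\cite{BT15} on dense classes, such as
graphs of bounded rankwidth. It also leaves the planar constant far from
the lower bound of $4$ in~\cite{GPRS01}.

\begin{thebibliography}{99}

\bibitem{AK92}
N.~Alon and D.~J. Kleitman.
\newblock Piercing convex sets and the Hadwiger--Debrunner
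  $(p,q)$-problem.
\newblock {\em Advances in Mathematics}, 96:103--112, 1992.

\bibitem{BC14}
G.~Borradaile and E.~W. Chambers.
\newblock Covering nearly surface-embedded graphs with a fixed number of
  balls.
\newblock {\em Discrete \& Computational Geometry}, 51, 2014.
  arXiv:1403.8086.

\bibitem{BCE21}
N.~Bousquet, W.~Cames van Batenburg, L.~Esperet, G.~Joret, W.~Lochet,
  C.~Muller, and F.~Pirot.
\newblock Packing and covering balls in graphs excluding a minor.
\newblock {\em Combinatorica}, 41, 2021. arXiv:2001.04517.

\bibitem{BT15}
N.~Bousquet and S.~Thomass\'e.
\newblock VC-dimension and Erd\H{o}s--P\'osa property.
\newblock {\em Discrete Mathematics}, 338, 2015. arXiv:1412.1793.

\bibitem{BrCh26}
R.~Browne and H.-C. Chang.
\newblock Single-criteria metric $r$-dominating set problem via
  minor-preserving support.
\newblock In {\em Symposium on Computational Geometry}, 2026.
  arXiv:2604.00219.

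\bibitem{CEV07}
V.~Chepoi, B.~Estellon, and Y.~Vax\`es.
\newblock Covering planar graphs with a fixed number of balls.
\newblock {\em Discrete \& Computational Geometry}, 37:237--244, 2007.

\bibitem{CS89}
K.~L. Clarkson and P.~W. Shor.
\newblock Applications of random sampling in computational geometry, II.
\newblock {\em Discrete \& Computational Geometry}, 4:387--421, 1989.

\bibitem{DSW94}
G.~Ding, P.~Seymour, and P.~Winkler.
\newblock Bounding the vertex cover number of a hypergraph.
\newblock {\em Combinatorica}, 14:23--34, 1994.

\bibitem{GPRS01}
C.~Gavoille, D.~Peleg, A.~Raspaud, and E.~Sopena.
\newblock Small $k$-dominating sets in planar graphs with applications.
\newblock In {\em Graph-Theoretic Concepts in Computer Science}, LNCS
  2204, pages 201--216, 2001.

\bibitem{HW87}
D.~Haussler and E.~Welzl.
\newblock $\varepsilon$-nets and simplex range queries.
\newblock {\em Discrete \& Computational Geometry}, 2:127--151, 1987.

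\bibitem{KS25}
C.~Keller and S.~Smorodinsky.
\newblock New sufficient conditions for linear-sized epsilon-nets and
  $(p,2)$-theorems.
\newblock arXiv:2507.07269.

\bibitem{Kos84}
A.~V. Kostochka.
\newblock Lower bound of the Hadwiger number of graphs by their average
  degree.
\newblock {\em Combinatorica}, 4:307--316, 1984.

\bibitem{KZ17}
A.~Kupavskii and N.~Zhivotovskiy.
\newblock When are epsilon-nets small?
\newblock arXiv:1711.10414.

\bibitem{Mat04}
J.~Matou\v{s}ek.
\newblock Bounded VC-dimension implies a fractional Helly theorem.
\newblock {\em Discrete \& Computational Geometry}, 31:251--255, 2004.

\bibitem{MS65}
T.~S. Motzkin and E.~G. Straus.
\newblock Maxima for graphs and a new proof of a theorem of Tur\'an.
\newblock {\em Canadian Journal of Mathematics}, 17:533--540, 1965.

\bibitem{vN28}
J.~von Neumann.
\newblock Zur Theorie der Gesellschaftsspiele.
\newblock {\em Mathematische Annalen}, 100:295--320, 1928.

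\bibitem{Tho84}
A.~Thomason.
\newblock An extremal function for contractions of graphs.
\newblock {\em Mathematical Proceedings of the Cambridge Philosophical
  Society}, 95:261--265, 1984.

\bibitem{ZCZ26}
M.~Zhou, Y.~Cao, and Z.~Zhang.
\newblock Optimal online hitting set for disks via Delaunay graphs.
\newblock arXiv:2611.31034.

\end{thebibliography}

\end{document}
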